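# Master identity and operatorial Bäcklund flow for (super)spin chains at arbitrary qKZ step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the master identity of Kazakov, Leurent and Tsuboi from the twisted rational $gl(K|M)$ spin chain to the quantum Knizhnik–Zamolodchikov (qKZ) setting with an arbitrary step $\delta$. The T-operators then become non-commuting difference operators in the inhomogeneities. The identity nevertheless keeps its three-term form, provided that one explicit operator is inserted between the two factors of each product. We obtain in the same way the full modified KP bilinear identity, the determinant formula, and the TQ- and QQ-relations at all levels of nesting. The known relations are the case $\delta=0$. The proof rests on a residue identity for Macdonald operators, which also gives a trigonometric master identity.

## 1 Introduction

The transfer matrices of an integrable spin chain obey bilinear relations of the kind met in classical soliton theory. For the twisted inhomogeneous $gl(K|M)$ chain, Kazakov, Leurent and Tsuboi [1] used the co-derivative of [2] to condense these relations into one three-term *master identity*. They deduced from it the Q-operators and the whole nesting procedure. The generating function of the transfer matrices was then shown to be a tau-function of the modified KP hierarchy [3,4]. A trigonometric version is given in [5], the determinant formula for general super-Yangian modules in [6], and a recent oscillator construction in [7].

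All these results concern commuting operators. A spin chain, however, is the limit of zero step (critical level) of the qKZ equations [8], in which transport around the chain shifts an inhomogeneity by $\delta$. The link between spin chains and many-body systems survives at $\delta\neq0$, where the classical Ruijsenaars system is replaced by the quantum one [9,10]. One may ask whether the master identity survives too, although commutativity is lost.

We prove that it does, for every $\delta$, every length, every $gl(K|M)$ and every twist. The only new ingredient is an operator which at $\delta=0$ equals $(1-zg)^{\otimes N}$. In [1] this is a normalization that can be placed anywhere. At $\delta\ne0$ it has to stand between the two T-operators. Our proof does not use the Bazhanov–Reshetikhin formula, so at $\delta=0$ it is also a new proof of the master identity.

Several ideas are borrowed. The realization of conserved charges in the centre of a Cherednik algebra is due, for the Gaudin model, to [11], following [12]. The sum over subsets in Appendix B is of the type used by Ruijsenaars to prove commutativity of his Hamiltonians [13]. Its cancellation of residues is the mechanism by which screening charges commute with the deformed Virasoro current, familiar also from $qq$-characters [14]. Other non-commutative bilinear relations appear in [15,16]. We are not aware of an earlier form of the identities below for $\delta\neq0$.

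## 2 Transfer matrix, co-derivative and the qKZ step

Let $V=\mathbb C^{K|M}$, let $P_{ij}$ be the graded permutations on $V^{\otimes N}$, and let the twist $g$ be any even invertible matrix. We halve the spectral parameter and the inhomogeneities of [1], so that shifts by 2 become shifts by 1. The operators studied there are

$$
\mathcal W(u)[\Pi]=(u-\theta_1+\hat D)\otimes\cdots\otimes(u-\theta_N+\hat D)\,\Pi(g),\qquad \Pi(g)=\operatorname{sdet}f(g). \tag{2.1}
$$

We take $f(x)=\exp\sum_{k\ge1}c_kx^k$ with formal coefficients and put $A_f=xf'/f$. The co-derivative $\hat D$ obeys the Leibniz rule and

$$
\hat D\otimes g=P\,(1\otimes g),\qquad \hat D\,\Pi=A_f(g)\,\Pi. \tag{2.2}
$$

The choice $f=1/(1-zx)$ gives the generating function $w(z)$ of the symmetric characters. In that case we write $A_f=A_z=zx/(1-zx)$.

**The algebra.** On Laurent polynomials in $x_1,\dots,x_N$ consider the multiplications $X_i^{\pm1}$ by $x_i^{\pm1}$, the transpositions $s_{ij}$, and the Cherednik operators

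$$
Y_i=\delta\,x_i\partial_i+\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-s_{ij})+\sum_{j<i}s_{ij}. \tag{2.3}
$$

They generate over $\mathbb C[\delta]$ the degenerate double affine Hecke algebra $\mathbf H$. We write $s_i=s_{i,i+1}$ and use three standard facts [9,17,18].

* **(H1)** The $Y_i$ commute and $Y_{i+1}=s_iY_is_i+s_i$. Symmetric polynomials in the $Y_i$ commute with $S_N$. The monomials $Y^a\sigma X^b$, $\sigma\in S_N$, form a $\mathbb C[\delta]$-basis of $\mathbf H$.
* **(H2)** The element $\omega=X_1s_1\cdots s_{N-1}$ satisfies $\omega Y_i=Y_{i+1}\omega$ for $i<N$, and $\omega Y_N=(Y_1-\delta)\omega$.
* **(H3)** On symmetric functions, $\prod_i(u+Y_i)$ acts as the Sekiguchi–Debiard operator $S[u]$. Here, for any function $a(x)$,

$$
S[a]=\frac1{\prod_{i<j}(x_i-x_j)}\det_{i,j}\Big(x_i^{N-j}\big(a(x_i)+\delta x_i\partial_i+N-j\big)\Big). \tag{2.4}
$$

**The quantum space.** Fix $\delta\in\mathbb C$. Induce to $\mathbf H$ the representation $X_i\mapsto g_i$, $s_{ij}\mapsto P_{ij}$ on $V^{\otimes N}$. The result is the space of $V^{\otimes N}$-valued polynomials $F(\theta_1,\dots,\theta_N)$, with $Y_i=-\theta_i$ and

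$$
s_iF=P_{i,i+1}F^{(i)}+\frac{F-F^{(i)}}{\theta_i-\theta_{i+1}},\qquad
\omega F=g_1P_{12}\cdots P_{N-1,N}\,F(\theta_2,\dots,\theta_N,\theta_1+\delta).
$$

Here $F^{(i)}$ is $F$ with $\theta_i$ and $\theta_{i+1}$ exchanged. Let $\mathcal M$ be the subspace of $S_N$-invariants. It is defined by the exchange relations

$$
F=\check R_{i,i+1}(\theta_{i+1}-\theta_i)\,F^{(i)},\qquad \check R(v)=\frac{1+vP}{1+v}. \tag{2.5}
$$

The qKZ equations of step $\delta$ consist of (2.5) and $\omega F=F$. We impose only (2.5).

**The T-operators.** We define

$$
W(u)[\Pi]=\Pi(g)\prod_{i=1}^N\big(u+Y_i+A_f(X_i)\big),\qquad B(z)=\prod_{i=1}^N(1-zX_i). \tag{2.6}
$$

The scalar $\Pi(g)$ cancels from every identity below. For one spin, $X=g\,e^{\delta\partial_\theta}$, so

$$
W(u)[\Pi]=\Pi(g)\big(u-\theta+A_f(ge^{\delta\partial_\theta})\big).
$$

These operators do not commute with each other when $\delta\neq0$. The next statement, proved in Appendix A, relates them to (2.1).

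**Proposition 1.** *The operators (2.6) preserve $\mathcal M$. For every $\delta$, $W(u)[\Pi]$ sends a constant vector $v$ to $\mathcal W(u)[\Pi]\,v$. At $\delta=0$, the operators (2.6) commute, and they are the multiplications by $\mathcal W(u)[\Pi]$ and $(1-zg)^{\otimes N}$. Any identity between them on $\mathcal M$ is then an identity of matrices on $V^{\otimes N}$ for all $\theta$.*

## 3 The master identity

**Theorem 1.** *For every step $\delta$ and every $\Pi=\operatorname{sdet}f(g)$, the following holds on $\mathcal M$:*

$$
\begin{aligned}
(t-z)\,W(u+1)[w(z)w(t)\Pi]\;&B(z)B(t)\;W(u)[\Pi]\\
=t\,W(u)[w(z)\Pi]\;&B(z)B(t)\;W(u+1)[w(t)\Pi]\\
-z\,W(u)[w(t)\Pi]\;&B(z)B(t)\;W(u+1)[w(z)\Pi].
\end{aligned} \tag{3.1}
$$

*It holds, more generally, on the $S_N$-invariants of any $\mathbf H$-module.*

At $\delta=0$ the factor $B(z)B(t)$ commutes with everything and cancels. By Proposition 1, (3.1) is then exactly the master identity of [1].

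Theorem 1 is one member of a hierarchy. Let $\tilde\Pi=\operatorname{sdet}\tilde f(g)$ be a second function of the same kind. For an integer $n\ge0$ put

$$
\mu(x)=x^n\,\frac{f(x)}{\tilde f(x)},\qquad \mathsf B=\prod_{i=1}^N\mu(X_i)^{-1}.
$$

**Theorem 2.** *For every $\delta$, on the $S_N$-invariants of any $\mathbf H$-module,*

$$
\operatorname*{Res}_{\zeta=0}\frac{d\zeta}{\zeta}\,\mu(1/\zeta)\;W(u+n-1)\big[\Pi/w(\zeta)\big]\;\mathsf B\;W(u)\big[\tilde\Pi\,w(\zeta)\big]
=\mu(0)\;W(u)[\Pi]\;\mathsf B\;W(u-1)[\tilde\Pi]. \tag{3.2}
$$

Both sides are expanded in the coefficients of $\log f$ and $\log\tilde f$, so the residue is a finite sum at each order. The proof is in Appendix B. At $\delta=0$ and $n\geq1$, (3.2) is the modified KP bilinear identity of [3,4] for integer shifts.

To deduce Theorem 1, take $n=0$ and

$$
\mu(x)=\prod_{j=1}^m\frac1{1-z_jx}=\sum_{j=1}^m\frac{\gamma_j}{1-z_jx},\qquad \gamma_j=\prod_{l\ne j}\frac{z_j}{z_j-z_l}.
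$$

For any power series $\Psi$, the residue of $\mu(1/\zeta)\Psi(\zeta)\,d\zeta/\zeta$ equals $\sum_j\gamma_j\Psi(z_j)$. Renaming $\tilde\Pi$ as $\Pi$, we obtain for all $m\ge1$

$$
W(u)\Big[\Pi\prod_lw(z_l)\Big]\,\mathsf B\,W(u-1)[\Pi]
=\sum_{j=1}^m\gamma_j\,W(u-1)\Big[\Pi\prod_{l\ne j}w(z_l)\Big]\,\mathsf B\,W(u)[\Pi\,w(z_j)], \tag{3.3}
$$

where $\mathsf B=\prod_lB(z_l)$. The case $m=2$ is (3.1). The case $m=1$ is an exchange relation, which at $\delta=0$ expresses commutativity.

One might hope to remove the insertion, the condition (2.5), or the restriction on $\Pi$. None of them can be removed, as we prove in Appendix C.

**Proposition 2.**

*(a) For $N=1$ and $\delta\ne0$, (3.1) is false without $B(z)B(t)$.*

*(b) In (3.1), replace the shift $u+1$ by $u+\eta$, and replace $A_f$ by $\eta A_f$ in (2.6). For $N=2$, the resulting identity can hold on the eigenspace $s_{12}=\rho=\pm1$ of every $\mathbf H$-module only if*

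$$
\eta\,(\eta-\delta)(\eta-\rho)(\eta-\delta+\rho)=0 .
$$

*In particular, (3.1) is not an identity in $\mathbf H$ when $\delta\neq0,1$. On $S_N$-invariants, both $\eta=1$ and $\eta=\delta-1$ give true identities for all $N$.*

*(c) Let $\delta=0$, $N\geq2$ and $V=\mathbb C^K$. Let $\Pi$ be any class function, holomorphic and non-zero near a twist with distinct eigenvalues. If the operators (2.1) satisfy the master identity for all $\theta$, then locally $\Pi=\det f(g)$, with $f$ holomorphic near the eigenvalues.*

## 4 Baxter relations for T- and Q-operators

### 4.1 The determinant formula

Since $W(u)[\Pi]=\Pi(g)\,u^N(1+O(1/u))$, this operator is invertible as a series in $1/u$. Put

$$
\Lambda_j(u)=B(z_j)\,W(u)[\Pi\,w(z_j)]\;W(u-1)[\Pi]^{-1}.
$$

For a matrix with non-commuting entries we use the column determinant

$$
\operatorname{cdet}C=\sum_\sigma\operatorname{sgn}(\sigma)\,C_{\sigma(1)1}\cdots C_{\sigma(m)m}.
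$$

**Theorem 3.** *For every $\delta$, on $\mathcal M$,*

$$
W(u+m)\Big[\Pi\prod_{j=1}^mw(z_j)\Big]\prod_{j=1}^mB(z_j)
=W(u)[\Pi]\;\frac{\operatorname{cdet}_{j,k}\big(z_j^{k-1}\Lambda_j(u+k)\big)}{\det_{j,k}\big(z_j^{k-1}\big)}. \tag{4.1}
$$

*Proof.* Let $\Delta_J$ be the Vandermonde determinant of the variables in $J=\{1,\dots,m\}$. Let $U_J(u)$ be $\Delta_J\,W(u)[\Pi\prod_Jw(z_j)]\prod_JB(z_j)$. We have $\gamma_j\Delta_J=(-1)^{m-j}z_j^{m-1}\Delta_{J\setminus j}$. Hence (3.3) reads

$$
U_J(u)=\sum_j(-1)^{m-j}\,U_{J\setminus j}(u-1)\,z_j^{m-1}\Lambda_j(u).
$$

This is the expansion of the column determinant along its last column, and $U_\emptyset(u)=W(u)[\Pi]$. ∎

At $\delta=0$, (4.1) is the generating form of the Bazhanov–Reshetikhin formula used in [1].

### 4.2 Definition of Q-operators

Write $\mathsf W=W/\Pi(g)$. On symmetric functions $\mathsf W(u)[\Pi]$ acts as $S[u+A_f]$, by Appendix A. Formula (2.4) shows two things. First, $B(z)\,S[a+eA_z]$ is polynomial in $z$ of degree at most $N$ for any constant $e$, since row $i$ gets multiplied by $1-zx_i$. Second,

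$$
S[a]\,B(z)=B(z)\,S[a-\delta A_z]. \tag{4.2}
$$

Thus a factor $B(z)$ on either side of $\mathsf W$ removes the poles produced by $w(z)^{\pm1}$. This holds for several variables at once, and it transfers to $\mathcal M$ by the last paragraph of Appendix A.

Now let $g$ have distinct eigenvalues $\xi_j$ with parities $p_j$. For a subset $I$ of indices, with complement $\bar I$, put

$$
\sigma_I=\sum_{j\in\bar I}(-1)^{p_j},\qquad \Pi_{\bar I}=\prod_{j\in\bar I}w(z_j)^{(-1)^{p_j}},\qquad B_L=\prod_{j\in L}B(z_j).
$$

For $L\subset\bar I$ we define

$$
\begin{aligned}
Q_I^L(u)&=\Big[B_L\,\mathsf W(u+\sigma_I)[\Pi_{\bar I}]\,B_{\bar I\setminus L}\Big]_{z_j=1/\xi_j},\\
T_I^L(u,z)&=w_I(z)\Big[B_L\,\mathsf W(u+\sigma_I)[w(z)\Pi_{\bar I}]\,B_{\bar I\setminus L}\Big]_{z_j=1/\xi_j},
\end{aligned}
$$

where $w_I(z)=\prod_{j\in I}(1-z\xi_j)^{-(-1)^{p_j}}$. These operators are polynomial in $u$. At $\delta=0$ they do not depend on $L$. Up to constant normalizations they are then the Q-operators and the generating series of the nested T-operators of [1].

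The label $L$ is fixed in each product by the rule

$$
Q_I\star Q_J=Q_I^{\,\bar I\cap\bar J}\;Q_J^{\,\bar J\setminus\bar I}.
$$

In words, the factors $B$ of the common indices stand outside and the others stand in the middle. When one factor is $T(u,z)$ we use the same rule and also insert $B(z)$ in the middle.

### 4.3 TQ- and QQ-relations

Let $i,j\notin I$ be bosonic indices and $l,m\notin I$ fermionic ones. For every $\delta$ we have on $\mathcal M$ the TQ-relations

$$
\begin{aligned}
T_I(u,z)\star Q_{Ij}(u)&=T_{Ij}(u,z)\star Q_I(u)-z\xi_j\,Q_I(u-1)\star T_{Ij}(u+1,z),\\
T_{Il}(u,z)\star Q_I(u)&=T_I(u,z)\star Q_{Il}(u)-z\xi_l\,Q_{Il}(u-1)\star T_I(u+1,z),
\end{aligned}
$$

and the QQ-relations

$$
\begin{aligned}
(\xi_i-\xi_j)\,Q_I(u-1)\star Q_{Iij}(u)&=\xi_i\,Q_{Ij}(u-1)\star Q_{Ii}(u)-\xi_j\,Q_{Ii}(u-1)\star Q_{Ij}(u),\\
(\xi_i-\xi_l)\,Q_{Il}(u-1)\star Q_{Ii}(u)&=\xi_i\,Q_I(u-1)\star Q_{Iil}(u)-\xi_l\,Q_{Iil}(u-1)\star Q_I(u),\\
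(\xi_l-\xi_m)\,Q_{Ilm}(u-1)\star Q_I(u)&=\xi_l\,Q_{Il}(u-1)\star Q_{Im}(u)-\xi_m\,Q_{Im}(u-1)\star Q_{Il}(u).
\end{aligned}
$$

To derive these five relations, make the following choices in (3.1).

| Relation | $\Pi$ | $(z,t)$ | $u$ in (3.1) |
|---|---|---|---|
| first TQ | $\Pi_{\overline{Ij}}$ | $(z,z_j)$ | $u+\sigma_{Ij}$ |
| second TQ | $\Pi_{\bar I}$ | $(z,z_l)$ | $u+\sigma_I$ |
| first QQ | $\Pi_{\overline{Iij}}$ | $(z_i,z_j)$ | $u+\sigma_{Iij}$ |
| second QQ | $\Pi_{\overline{Ii}}$ | $(z_i,z_l)$ | $u+\sigma_{Ii}$ |
| third QQ | $\Pi_{\bar I}$ | $(z_l,z_m)$ | $u+\sigma_I$ |

Multiply on the left and on the right by the factors $B$ of the common indices. In every term, each of $z,t$ occurs in exactly one of the two operators $\mathsf W$, and the inserted factor $B$ removes its poles. One can therefore set $z_k=1/\xi_k$, which gives the relations above.

## 5 Generalization to the trigonometric case

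Let $T_i$ be the shift $x_i\to qx_i$. For an arbitrary function $f$ of one variable put

$$
D[f]=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I,\,j\notin I}\frac{\tau^{1/2}x_i-\tau^{-1/2}x_j}{x_i-x_j}\ \prod_{i\in I}f(x_i)\prod_{i\in I}T_i. \tag{5.1}
$$

For constant $f$ this is the generating function of the Macdonald operators with parameters $(q,\tau)$. The role of $w(z)$ is now played by

$$
m_z(x)=\frac{1-zx}{1-\tau zx}.
$$

**Theorem 4.** *Let $m\geq1$, let $\gamma_j$ be as in (3.3), and put $\mathsf B=\prod_{l=1}^m\prod_{i=1}^N(1-\tau z_lx_i/q)$. For all $q$, $\tau$ and $f$,*

$$
D\Big[\tau f\prod_lm_{z_l}\Big]\;\mathsf B\;D[f]
=\sum_{j=1}^m\gamma_j\;D\Big[f\prod_{l\ne j}m_{z_l}\Big]\;\mathsf B\;D\big[\tau f\,m_{z_j/q}\big]. \tag{5.2}
$$

For $m=2$ this is a three-term master identity for Macdonald operators. The proof is in Appendix B.2.

## 6 Conclusions

The master identity does not depend on the commutativity of the transfer matrices. It holds at every qKZ step, together with its hierarchy and its Bäcklund flow. The spin chain is the point at which the inserted operator becomes central. Proposition 2 shows that the insertion, the exchange relations and the factorized form of $\Pi$ all belong to the statement.

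Two questions remain open. For $\delta\ne0$ the operators do not commute, and we claim no analogue of the Bethe equations. Also, the cancellation of residues in Lemma 1 below remains valid when $[v]$ is an odd theta function. The integrand is then not doubly periodic, and we have not obtained an elliptic identity with finitely many terms.

## Appendix A. Co-derivatives and Cherednik operators

**An automorphism.** Take finitely many $c_k$ to be complex numbers and the others zero. For $\delta\neq0$, conjugation by the symmetric function $\prod_if(x_i)^{1/\delta}$ fixes $X_i$ and $s_{ij}$ and sends $Y_i$ to $Y_i+A_f(X_i)$. These images lie in $\mathbf H$, so they define a $\mathbb C[\delta]$-linear automorphism, which also specializes to $\delta=0$.

The operator $\mathsf W(u)[\Pi]$ is the image of $\prod_i(u+Y_i)$. By (H1) its factors commute and it commutes with $S_N$, so it preserves $\mathcal M$. The same is true of $B(z)$. By (H3) and conjugation, $\mathsf W(u)[\Pi]$ acts on symmetric functions as $S[u+A_f]$. All these statements are polynomial in the $c_k$, so they hold for formal $f$.

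**Action on constants.** Formula (2.3) gives, for $j,l>i$,

$$
X_jY_i-Y_iX_j=s_{ij}X_j,\qquad s_{jl}Y_i=Y_is_{jl}.
$$

Compare this with (2.2). On the algebra generated by the $X_j$ and $s_{jl}$ with $j,l>i$, the derivation $G\mapsto GY_i-Y_iG$ becomes the co-derivative at site $i$ under $X_j\mapsto g_j$, $s_{jl}\mapsto P_{jl}$.

Suppose that $\prod_{j>i}(u+Y_j+A_f(X_j))$ has been written as $\sum p(Y)\,G$, with $G$ in that algebra. Multiplying on the right by $u+Y_i+A_f(X_i)$ gives

$$
\sum p(Y)\Big((u+Y_i)G+(GY_i-Y_iG)+G\,A_f(X_i)\Big).
$$

By the Leibniz rule, this is the recursion for $\Pi^{-1}(u-\theta_i+\hat D)\otimes(\Pi\sum pG)$. Descending induction on $i$ shows that $W(u)[\Pi]$ acts on constant vectors as (2.1).

**The case $\delta=0$.** By (H1) and (H2), $\prod_i(u+Y_i)$ is now central. Hence its image $\mathsf W(u)[\Pi]$ is central too. By (2.3), so is $B(z)$. A central element commutes with the $\theta_i$, so it acts as multiplication by its matrix on constant vectors.

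It remains to see that the values of the elements of $\mathcal M$ at a generic point $\theta$ fill $V^{\otimes N}$. By the Yang–Baxter equation and unitarity, the right-hand sides of (2.5) define an action of $S_N$ on rational functions. Take a polynomial with a prescribed value at $\theta$ that vanishes at the other points of its orbit. Average it over this action and clear the symmetric denominator. The result lies in $\mathcal M$, and its value at $\theta$ is a non-zero multiple of the prescribed one. An identity on $\mathcal M$ therefore holds as a matrix identity for generic $\theta$, and so for all $\theta$. This proves Proposition 1.

**Transfer of identities.** Let $e$ be the symmetrizer of $S_N$. Suppose that $Z\in\mathbf H$ kills all symmetric Laurent polynomials for every $\delta\ne0$. Then $Ze$ is the zero operator, that is, $Ze=0$ in $\mathbf H$. Thus $Z$ kills the invariants of every $\mathbf H$-module, for every $\delta$. It is therefore enough to prove our identities, coefficient by coefficient, for the operators $S[a]$.

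## Appendix B. Proof of the master identity

### B.1 Cancellation of residues

Put $x_i=e^{v_i}$, $v_{ij}=v_i-v_j$, $q=e^h$, $\tau=e^\kappa$ and $[v]=2\sinh(v/2)$. The coefficient of a pair $i\in I$, $j\notin I$ in (5.1) is $a(v_{ij})=[v_{ij}+\kappa]/[v_{ij}]$. Let $(\eta,\eta')$ be $(\kappa,h-\kappa)$ or $(h-\kappa,\kappa)$, so that $\eta+\eta'=h$. For a meromorphic function $\mu$, written here in the additive variable, set

$$
\alpha_w(v)=\frac{\mu(v-\eta')}{\mu(v)}\,\frac{[v-w+\eta]}{[v-w]},\qquad
\beta_w(v)=\frac{[v-w-h]}{[v-w-\eta']},
$$

and, for any function $\varphi$,

$$
\Phi(w)=\mu(w)\,D[\varphi\alpha_w]\,D[\varphi\beta_w].
$$

**Lemma 1.** *Let $v$ be generic, and consider the coefficient of any monomial in the $T_i$ in $\Phi(w)$. Apart from the poles of $\mu$, it has modulo $2\pi i$ at most simple poles, at $w=v_i$ and $w=v_i-\eta'$. For each $i$ the residues at these two points are opposite.*

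*Proof.* Fix the set $C$ of variables shifted twice, the set $E$ of those shifted once, and the set $O$ of those not shifted. The coefficient is a sum over splittings $E=I\sqcup J$, where $I$ is shifted by the left operator and $J$ by the right one.

The following factors depend neither on the splitting nor on $w$.

* A pair $(i,j)$ in $C\times E$ or $E\times O$ gives $a(v_{ij})$.
* A pair in $C\times O$ gives $a(v_{ij})\,a(v_{ij}+h)$.
* A variable in $E$ gives $\varphi(v_i)$.
* A variable in $C$ gives $\varphi(v_i)\varphi(v_i+h)\,\alpha_w(v_i)\beta_w(v_i+h)$, in which $w$ cancels because $h-\eta'=\eta$.

A pair $(i,j)\in I\times J$ gives

$$
a(v_{ij})\,a(v_{ji}-h)=\frac{[v_{ij}+\eta][v_{ij}+\eta']}{[v_{ij}][v_{ij}+h]}=:\Omega(v_{ij}).
$$

We are left with

$$
\mu(w)\sum_{I\sqcup J=E}\ \prod_{i\in I}\alpha_w(v_i)\prod_{j\in J}\beta_w(v_j)\prod_{i\in I,\,j\in J}\Omega(v_{ij}).
$$

Fix $i\in E$ and a splitting of $E\setminus i$. The term with $i\in I$ has a pole at $w=v_i$. The term with $i\in J$ has a pole at $w=v_i-\eta'$.

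The residue of $\mu(w)\alpha_w(v_i)$ at the first point is $-[\eta]\,\mu(v_i-\eta')$. The residue of $\mu(w)\beta_w(v_i)$ at the second is $+[\eta]\,\mu(v_i-\eta')$. Every other variable $v_l$ contributes the same factor to both terms, because

$$
\alpha_{v_i}(v_l)=\alpha_{v_i-\eta'}(v_l)\,\Omega(v_{li})\quad(l\in I),\qquad
\beta_{v_i}(v_l)\,\Omega(v_{il})=\beta_{v_i-\eta'}(v_l)\quad(l\in J).
$$

Both sides of the first equation equal $\frac{\mu(v_l-\eta')}{\mu(v_l)}\frac{[v_{li}+\eta]}{[v_{li}]}$. Both sides of the second equal $\frac{[v_{li}-\eta]}{[v_{li}]}$. The two residues therefore cancel. ∎

From now on we write $\mu$ as a function of $x=e^v$, and we put $\zeta=e^{-w}$.

### B.2 Proof of Theorem 4

Take $\eta=\kappa$, $\varphi=\tau^{1/2}f$ and $\mu(x)=\prod_l(1-z_lx)^{-1}$. Then

$$
\varphi\alpha_w=\frac{f\prod_lm_{z_l}}{m_\zeta}\prod_l\frac{1-\tau z_lx}{1-\tau z_lx/q},\qquad
\varphi\beta_w=\tau f\,m_{\zeta/q}.
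$$

The last product in $\varphi\alpha_w$ amounts to conjugation by $\mathsf B$. Hence

$$
\mathsf B\,\Phi(w)=\mu(1/\zeta)\;D\Big[f\prod_lm_{z_l}/m_\zeta\Big]\,\mathsf B\,D\big[\tau f\,m_{\zeta/q}\big].
$$

The form $\mathsf B\,\Phi(w)\,dw$ is rational in $e^w$ and has no pole at $e^w=\infty$. At $e^w=0$ we have $m_\zeta=m_{\zeta/q}=1/\tau$, and the residue is the left side of (5.2). The residue at $e^w=1/z_j$ is minus the $j$-th term on the right. By Lemma 1 the remaining residues add up to zero. ∎

### B.3 Proof of Theorem 2

Take finitely many coefficients of $\log f$ and $\log\tilde f$ to be complex numbers and the others zero. Then $\mu=x^nf/\tilde f$ is entire and has no zeros on $\mathbb C^*$.

Expanding each row of the determinant below into its two terms gives

$$
D[\varphi]=\frac1{\prod_{i<j}(x_i-x_j)}\det_{i,j}\Big(x_i^{N-j}\big(1+\varphi(x_i)\,\tau^{N-j-(N-1)/2}\,T_i\big)\Big).
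$$

Put $\kappa=\varepsilon$ and $h=\varepsilon\delta$. If $\varphi=-\exp\big(\varepsilon(b+\tfrac{N-1}2)+O(\varepsilon^2)\big)$, every row is of order $\varepsilon$, and

$$
D[\varphi]=(-\varepsilon)^NS[b]+O(\varepsilon^{N+1}). \tag{B.1}
$$

Apply Lemma 1 with $\eta=\varepsilon$, $\eta'=\varepsilon(\delta-1)$ and $b=u-\frac12+A_{\tilde f}$. With $A_\mu=x\mu'/\mu=n+A_f-A_{\tilde f}$, we find

$$
\alpha_w=1+\varepsilon\big((1-\delta)A_\mu-A_\zeta-\tfrac12\big)+O(\varepsilon^2),\qquad
\beta_w=1+\varepsilon\big(A_\zeta+\tfrac12\big)+O(\varepsilon^2).
$$

Let $\Gamma$ consist of small fixed circles around $v_1,\dots,v_N$. For small $\varepsilon$ it encloses both poles of each pair in Lemma 1, so $\oint_\Gamma\Phi\,dw=0$. Apply this to a holomorphic test function. The expansion (B.1) is uniform on $\Gamma$, and the coefficient of $\varepsilon^{2N}$ gives

$$
\oint_\Gamma dw\;\mu(1/\zeta)\;S\big[u+n-1+A_f-A_\zeta-\delta A_\mu\big]\;S\big[u+A_{\tilde f}+A_\zeta\big]=0 .
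$$

For $\mathsf B=\prod_i\mu(x_i)^{-1}$ we have $\mathsf B\,S[a-\delta A_\mu]=S[a]\,\mathsf B$. Therefore

$$
\oint_\Gamma dw\;\mu(1/\zeta)\;S\big[u+n-1+A_f-A_\zeta\big]\;\mathsf B\;S\big[u+A_{\tilde f}+A_\zeta\big]=0 .
$$

In the variable $e^w$, the only singularities outside $\Gamma$ are $0$ and $\infty$. So the integral over a large circle equals the residue at $e^w=0$.

On the large circle we expand in $\zeta$, which gives the left side of (3.2). At $e^w=0$ we have $A_\zeta=-1$. The residue there vanishes for $n\geq1$, and for $n=0$ it is

$$
S[u+A_f]\,\mathsf B\,S[u-1+A_{\tilde f}].
$$

This is the right side of (3.2). Expanding in the coefficients of $\log f$ and $\log\tilde f$, and using the last paragraph of Appendix A, proves Theorem 2. ∎

The other choice allowed by Lemma 1 is $\eta=\varepsilon(\delta-1)$, $\eta'=\varepsilon$. The same calculation, with $b=u+(\delta-1)(A_{\tilde f}-\frac12)$, then gives (3.2) with all shifts of $u$ and all functions $A$ multiplied by $\delta-1$. This proves the last assertion of Proposition 2(b).

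## Appendix C. Necessity of the hypotheses

**(a)** Let $N=1$ and $\Pi=1$, and put $H=u+Y$. For functions $a,b$ of $X$,

$$
(H+a)(H+b)=H^2+(a+b)H+ab+\delta\,Xb'.
$$

We also have $tA_z(1+A_t)=zA_t(1+A_z)$ and $XA_z'=A_z(1+A_z)$. Without the insertion, the right side of (3.1) minus the left side is therefore $w(z)w(t)$ times

$$
\delta\,\big(tA_t(1+A_t)-zA_z(1+A_z)\big).
$$

This is non-zero, since $X$ is invertible.

**(b)** Let $N=2$. Multiply the two sums in (2.3) by $\rho$, and let $s_{12}$ act as $\rho$ times the transposition. This is again an $\mathbf H$-module, in which the symmetric polynomials have $s_{12}=\rho$. The T-operators act on them by (2.4), with the additive term $N-j$ replaced by $\rho(N-j)$.

For constants $c$ and $e$, expanding the determinant gives

$$
B(z)\,S[c+eA_z]\cdot1=(c+\rho)c-z(x_1+x_2)(c+\rho-e)c+z^2x_1x_2(c+\rho-e)(c-e).
$$

Apply the identity with $\Pi=1$ and $u=-\rho$ to the function $1$. The left side vanishes, because $S[-\rho]\cdot1=0$. On the right side put $k=\eta-\delta$. Using (4.2),

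$$
B(t)\,S[u+\eta+\eta A_t]\cdot1=\eta(\eta-\rho),\qquad
S[u+\eta A_z]\,B(z)\cdot1=-k\rho z(x_1+x_2)+k(k+\rho)z^2x_1x_2 .
$$

The right side therefore equals $\eta(\eta-\rho)\,k(k+\rho)\,zt(z-t)\,x_1x_2$, which gives the stated condition. For $\eta=1$ and $\rho=-1$ it becomes $\delta(\delta-1)=0$.

**(c)** Taking the leading coefficient in $\theta_3,\dots,\theta_N$ reduces the problem to $N=2$. Let $g$ be diagonal with eigenvalues $\xi_i$, and put

$$
a_i=\xi_i\partial_i\log\Pi,\qquad c_{ij}=\xi_i\xi_j\,\partial_i\partial_j\log\Pi .
$$

For $i\neq j$, consider the span of $e_i\otimes e_j$ and $e_j\otimes e_i$. By first-order perturbation of the eigenvalues and eigenvectors of $g$, the operator $\mathcal W/\Pi$ acts there as

$$
(u-\theta_1+a_{(1)})(u-\theta_2+a_{(2)})+P\,g_2\,\frac{a_i-a_j}{\xi_i-\xi_j}+c_{ij}.
$$

Here $a_{(1)}$ and $a_{(2)}$ denote $\operatorname{diag}(a_1,\dots,a_K)$ acting on the two sites.

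Without $c_{ij}$, this is the operator of a function $\det f(g)$ with the same $a_i$ and $a_j$, for which the identity holds. Multiplying $\Pi$ by $w(z)$ adds $A_z(\xi_i)$ to $a_i$ and leaves $c_{ij}$ unchanged. The terms $c_{ij}^2$ cancel in the master identity. So its defect is $c_{ij}$ times a matrix whose diagonal entries are

$$
\frac{zt\,(z-t)\,(\xi_i-\xi_j)^2}{(1-z\xi_i)(1-z\xi_j)(1-t\xi_i)(1-t\xi_j)}\ne0 .
$$

Hence $\partial_i\partial_j\log\Pi=0$ for all $i\ne j$, and locally $\Pi=\prod_if_i(\xi_i)$. Defining $f=f_i$ near $\xi_i$ gives $\Pi=\det f(g)$. ∎
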